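\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Ub}{\bar{U}}
\newcommand{\vb}{\bar{v}}
\newcommand{\pb}{\bar{p}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\Uh}{\hat{U}}
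\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Two viscous shocks under periodic perturbations]{A short proof of the stability of two viscous shocks under periodic perturbations for the 1-D full compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.~Yuan and Y.~Yuan proved that a composite wave of two weak viscous shocks of the 1-D full compressible Navier-Stokes equations is asymptotically stable, up to two constant shifts, under small periodic perturbations. We give a simpler proof. The two periodic far fields are joined through their potentials by a fixed cut-off function. The resulting ansatz is conservative without any shift curves, and the shifts are read off from a linear system. Stability then follows from one weighted energy identity and one estimate with constant coefficients.
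\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian coordinates, a viscous and heat-conducting ideal gas on the line is governed by
\begin{equation}\label{NS}
\p_t U+\p_x\F[U]=0,\qquad \F[U]:=f(U)-B(U)\p_xU,\qquad x\in\R,\ t>0.
\end{equation}
Here $U=(v,u,E)$ consists of the specific volume, the velocity and the total energy, and
\[
f(U)=(-u,\,p,\,pu),\qquad B(U)\p_xU=\frac1v\big(0,\ \mu\p_xu,\ \kappa\p_x\theta+\mu u\p_xu\big).
\]
The temperature is $\theta=\frac{\gamma-1}{R}(E-\frac12u^2)$, the pressure is $p=R\theta/v$, and $R,\mu,\kappa>0$ and $\gamma>1$ are constants.

Let $\Ub_l,\Ub_m,\Ub_r$ be three constant states, joined by a 1-shock of speed $s_1<0$ and a 3-shock of speed $s_3>0$ of the Euler equations. With $\lambda=\sqrt{\gamma p/v}$, the Rankine-Hugoniot and Lax conditions are
\begin{gather}
s_1(\Ub_l-\Ub_m)=f(\Ub_l)-f(\Ub_m),\qquad s_3(\Ub_r-\Ub_m)=f(\Ub_r)-f(\Ub_m),\label{RH}\\
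-\lambda(\Ub_m)<s_1<-\lambda(\Ub_l),\qquad \lambda(\Ub_r)<s_3<\lambda(\Ub_m).\label{Lax}
\end{gather}
The corresponding viscous shocks are the traveling waves $U_i^S(x-s_it)$, $i=1,3$, of \eqref{NS} with
\[
U_1^S(-\infty)=\Ub_l,\qquad U_1^S(+\infty)=U_3^S(-\infty)=\Ub_m,\qquad U_3^S(+\infty)=\Ub_r .
\]
We study \eqref{NS} with initial data that keep oscillating at infinity,
\begin{equation}\label{ic}
U(x,0)=U_0(x)\to
\begin{cases}
\Ub_l+q_{0l}(x)&\text{as }x\to-\infty,\\
\Ub_r+q_{0r}(x)&\text{as }x\to+\infty,
\end{cases}
\end{equation}
where $q_{0j}$ has period $\pi_j>0$ and zero average for $j=l,r$.

For localized perturbations of zero mass, the stability of a viscous shock was obtained by Matsumura-Nishihara \cite{MN}, Kawashima-Matsumura \cite{KM} and Goodman \cite{G} from energy estimates for the anti-derivative of the perturbation. Liu \cite{Liu} and Szepessy-Xin \cite{SX} allowed nonzero mass by adding diffusion waves, and Huang-Matsumura \cite{HM} treated two shocks of \eqref{NS} with comparable strengths. More recently, the method of $a$-contraction has been applied to composite waves of \eqref{NS} by Kang-Vasseur-Wang \cite{KVW}, and to two shocks of independent strengths by Huang-Lee \cite{HL}. The last two results concern constant far fields. They show that the speeds of the shifts tend to zero, but do not locate the shocks.

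The decay of periodic solutions of conservation laws goes back to Lax \cite{Lax} and Glimm-Lax \cite{GL}. Xin-Yuan-Yuan \cite{XYY} found that periodic oscillations contribute to the shift of a scalar viscous shock, and Huang-Yuan \cite{HY} treated a single isentropic shock. The problem \eqref{NS}, \eqref{ic} was solved by Q.~Yuan and Y.~Yuan \cite{YY}. In these papers, and in later ones such as \cite{CHM,MY}, the two periodic solutions are interpolated by weights made from the shock profile. This breaks the conservative form, which is restored by moving the weights along shift curves. In \cite{YY} one solves three ODEs for the curves, computes their limits, and fixes six parameters by a nonlinear system.

\vspace{.2cm}

In this paper we prove the theorem of \cite{YY} by a shorter route, based on three observations.
\begin{enumerate}
\item Each periodic perturbation is the $x$-derivative of a periodic potential that decays exponentially in time. If the potentials are interpolated, the conservative form is never lost. A fixed cut-off function and constant shifts then suffice.
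\item The basic energy estimate needs only that the ansatz is compressive and nearly solves the Euler equations. The weights do not have to be split into the contributions of the individual waves.
\item The remaining estimates follow from the system linearized at the constant state $\Ub_m$. So do local existence and the decay of the periodic solutions.
\end{enumerate}
The only result on \eqref{NS} that we quote is the standard description of a weak shock profile, Lemma \ref{Lem-shock}. Several ingredients are borrowed, although we prove what we use. The general plan is that of \cite{HM,YY}, and the diffusion wave is the one in \cite{HM}. Our weight is the one in \cite{KM,HM,YY} without its viscous correction, and the cross term in \eqref{cross} is the classical compensating term of \cite{SK}. Potentials are familiar from the scalar theory \cite{Lax}. Liu-Wang-Xu \cite{LWX} used one interpolating function for all components in a problem without shocks.

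Section \ref{Sec-ansatz} contains the ansatz and the main result. In Section \ref{Sec-reform} the result is reduced to an a priori estimate, which is proved in Section \ref{Sec-apriori}. In Section \ref{Sec-lemmas} we estimate the error of the ansatz and compare it with the ansatz of \cite{YY}. The periodic solutions are treated in the appendix.

\section{Ansatz and Main Result}\label{Sec-ansatz}

\subsection{Preliminaries}
By Galilean invariance we take $\bar u_m=0$. As in \cite{HM,YY}, the strengths $\delta_1=\abs{\vb_m-\vb_l}$ and $\delta_3=\abs{\vb_r-\vb_m}$ are assumed comparable: for a fixed $K$,
\begin{equation}\label{uniform}
0<\delta:=\min\{\delta_1,\delta_3\},\qquad \max\{\delta_1,\delta_3\}\le K\delta .
\end{equation}
With $\T_j=\R/\pi_j\mathbb Z$ and $U^S=U_1^S+U_3^S-\Ub_m$, the size of the perturbation is measured by
\begin{align*}
\e_p&:=\norm{q_{0l}}_{H^3(\T_l)}+\norm{q_{0r}}_{H^3(\T_r)},\\
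\e&:=\e_p+\norm{U_0-U^S-q_{0l}}_{L^1(-\infty,0)}+\norm{U_0-U^S-q_{0r}}_{L^1(0,\infty)} .
\end{align*}

\textbf{Notations.} The positive constants $c,C,\alpha$ and all smallness thresholds depend only on $\gamma,R,\mu,\kappa,K,\pi_l,\pi_r$ and on a compact set of positive states containing $\Ub_m$. We write $\norm{\cdot}$ and $\norm{\cdot}_n$ for the $L^2$ and $H^n$ norms in $x$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. We also use the pointwise quantity $\abs{Z}_n:=\sum_{k\le n}\abs{\p_x^kZ}$. The components of a vector $Z$ are $Z^{(1)},Z^{(2)},Z^{(3)}$, and $Z^\flat:=(Z^{(2)},Z^{(3)})$. Finally,
\[
\XX^n:=H^n\times H^{n+1}\times H^{n+1},\qquad \YY^n:=H^{n+1}\times H^n\times H^n .
\]

\begin{Lem}[{\cite{KM}, \cite[Lemma 2.3]{KVW}}]\label{Lem-shock}
If $\delta$ is small, the viscous shocks exist and can be centered so that, for $i=1,3$ and $x\in\R$,
\[
(u_i^S)'<0,\qquad \abs{(U_i^S)'}\le C\abs{(u_i^S)'}\le C\delta^2e^{-c\delta\abs{x}},\qquad \abs{(U_i^S)''}\le C\delta\abs{(u_i^S)'} .
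\]
\end{Lem}

In \cite{KVW} these bounds are given for 3-shocks in the equivalent variables $(v,u,\theta)$. The reflection $(x,u)\mapsto(-x,-u)$ gives them for 1-shocks; see also \cite[Lemma 2.1]{HL}. The next lemma is proved in the appendix.

\begin{Lem}\label{Lem-per}
If $\delta$ and $\e_p$ are small, then for $j=l,r$ the system \eqref{NS} has a unique global periodic solution $U_j=\Ub_j+q_j$ with $q_j(\cdot,0)=q_{0j}$ and $q_j\in C([0,\infty);H^3(\T_j))\cap L^2(0,\infty;\XX^3(\T_j))$. It satisfies $\norm{q_j(t)}_{H^3(\T_j)}\le C\e_pe^{-\alpha t}$.
\end{Lem}

\subsection{Ansatz}
Define the \emph{potentials} of the periodic solutions by
\[
P_j(x,t):=\int_t^\infty\big(\F[U_j]-f(\Ub_j)\big)(x,\tau)\,d\tau,\qquad j=l,r .
\]
By Lemma \ref{Lem-per} the integral converges in $H^2(\T_j)$. Since $\p_x\F[U_j]=-\p_tq_j$, we have
\begin{equation}\label{pot}
\p_xP_j=q_j,\qquad \p_tP_j=f(\Ub_j)-\F[U_j],\qquad \abs{P_j}_3+\abs{\p_tP_j}_1\le C\e_pe^{-\alpha t}.
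\end{equation}
Fix a smooth function $\chi_r(x)$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Put $\chi_l=1-\chi_r$ and
\[
P:=\chi_lP_l+\chi_rP_r .
\]
Given constants $\xi_1,\xi_3,\eta$, let
\[
S_i(x,t):=U_i^S(x-s_it-\xi_i),\qquad S:=S_1+S_3-\Ub_m
\]
be the shifted shocks and their composite wave. Let $D:=\Theta\,r_2+(0,a\p_x\Theta,0)$ be the diffusion wave of \cite{HM}, where
\[
\Theta=\frac{\eta}{\sqrt{4\pi a(1+t)}}\,e^{-\frac{x^2}{4a(1+t)}},\qquad a=\frac{(\gamma-1)\kappa}{\gamma R\vb_m},\qquad r_2=\Big(1,0,\frac{\pb_m}{\gamma-1}\Big).
\]
Our \emph{ansatz} is
\begin{equation}\label{ansatz}
\Ut:=S+D+\p_xP .
\end{equation}

\textbf{Choice of the constants.} We require $\int_\R(U_0-\Ut(\cdot,0))\,dx=0$. Since
\[
\int_{-\infty}^0(q_l-\p_xP)\,dx+\int_0^\infty(q_r-\p_xP)\,dx=P_l(0,t)-P_r(0,t),
\]
this is the linear system
\begin{equation}\label{mass}
\xi_1(\Ub_m-\Ub_l)+\xi_3(\Ub_r-\Ub_m)-\eta\,r_2+\CC=0,
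\end{equation}
where
\[
\CC:=\int_{-\infty}^0(U_0-U^S-q_{0l})\,dx+\int_0^\infty(U_0-U^S-q_{0r})\,dx+P_l(0,0)-P_r(0,0).
\]
By \eqref{RH} and $\bar u_m=0$,
\begin{equation}\label{jumps}
\Ub_m-\Ub_l=(\vb_m-\vb_l)(1,-s_1,-\pb_l),\qquad \Ub_r-\Ub_m=(\vb_r-\vb_m)(1,-s_3,-\pb_r).
\end{equation}
By \eqref{Lax}, the two vectors on the right are within $C\delta$ of $(1,\pm\lambda(\Ub_m),-\pb_m)$, and these form a basis with $r_2$. Also $\abs{\CC}\le C\e$. Hence, for small $\delta$, the system \eqref{mass} has a unique solution, and
\begin{equation}\label{size}
\delta\abs{\xi_1}+\delta\abs{\xi_3}+\abs{\eta}\le C\e .
\end{equation}
This completes the construction.

\subsection{Main result}
The theorem of \cite{YY} is phrased in terms of another ansatz $\Uh$. We recall it only in order to recover that statement exactly; it plays no part in the stability argument. In our notation,
\[
\Uh^{(k)}=\Ub_m^{(k)}+\sum_{j=l,r}(U_j-\Ub_m)^{(k)}\omega_{j,k}+D^{(k)},\qquad k=1,2,3,
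\]
with the weights
\[
\omega_{l,k}=\frac{(U_1^S-\Ub_m)^{(k)}(x-s_1t-\X_k(t))}{(\Ub_l-\Ub_m)^{(k)}},\qquad
\omega_{r,k}=\frac{(U_3^S-\Ub_m)^{(k)}(x-s_3t-\X_k(t)-\sigma)}{(\Ub_r-\Ub_m)^{(k)}} .
\]
Write $s_l=s_1$ and $s_r=s_3$. The $C^1$ curves $\X_k$ and the constants $\xi,\sigma,\eta$ are defined by the requirements
\begin{gather}
\sum_{j=l,r}\int_\R\big[(s_j+\X_k')(U_j-\Ub_m)-\F[U_j]\big]^{(k)}\p_x\omega_{j,k}\,dx=0,\label{YY-ode}\\
\lim_{t\to\infty}\X_k(t)=\xi\quad(k=1,2,3),\qquad \int_\R\big(U_0-\Uh(\cdot,0)\big)\,dx=0.\label{YY-mass}
\end{gather}
For this ansatz, \cite{YY} makes the additional assumption
\begin{equation}\label{small}
\e_p<\min_{k}\abs{(\Ub_r-\Ub_l)^{(k)}} .
\end{equation}
The following lemma, proved in Section \ref{Sec-lemmas}, shows that $\Uh$ and $\Ut$ are interchangeable.

\begin{Lem}\label{Lem-compare}
Let $\e,\delta$ be small and let \eqref{YY-ode}--\eqref{small} hold. Then $(\xi,\xi+\sigma,\eta)$ is the solution of \eqref{mass}. The difference $\Uh-\Ut$ belongs to $C([0,\infty);H^2)$ and decays exponentially in $H^2$, and
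\[
\Big\|\int_{-\infty}^x(\Uh-\Ut)(y,0)\,dy\Big\|_2\le C\delta^{1/2}.
\]
\end{Lem}

\begin{Thm}\label{Thm}
Let $1<\gamma<3$, assume \eqref{RH}, \eqref{Lax} and \eqref{uniform}, and let $q_{0j}\in H^3(\T_j)$ have zero average for $j=l,r$. Let either
\begin{itemize}
\item[(a)] $U^*=\Ut$, or
\item[(b)] $U^*=\Uh$, in which case \eqref{small} is assumed as well.
\end{itemize}
There exist $\e_0,\delta_0>0$ such that if
\[
\delta<\delta_0\qquad\text{and}\qquad \e+\Big\|\int_{-\infty}^x\big(U_0(y)-U^*(y,0)\big)\,dy\Big\|_2<\e_0,
\]
then \eqref{NS}, \eqref{ic} has a unique global solution with
\begin{equation}\label{class}
(v-v^*,u-u^*,\theta-\theta^*)\in C([0,\infty);H^1)\cap L^2(0,\infty;H^1\times H^2\times H^2).
\end{equation}
Moreover, with $\xi_1,\xi_3$ given by \eqref{mass},
\begin{equation}\label{asym}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|(v,u,\theta)(x,t)-\sum_{i=1,3}(v_i^S,u_i^S,\theta_i^S)(x-s_it-\xi_i)+(\vb_m,0,\bar\theta_m)\Big|=0 .
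\end{equation}
\end{Thm}

\begin{Rem}
Case (b) with $1<\gamma\le2$ is \cite[Theorem 2.5]{YY}. As there, $\e_0$ does not depend on $\delta$. Case (a) does not need \eqref{small}. It therefore also covers oscillations larger than the shocks, and symmetric shocks, for which $\vb_l=\vb_r$.
\end{Rem}

\begin{Rem}
Averaging $P_j(x,0)=P_j(0,0)+\int_0^xq_{0j}$ over a period gives
\[
P_j(0,0)=\frac1{\pi_j}\int_0^{\pi_j}\Big\{\int_0^\infty\big(\F[U_j]-f(\Ub_j)\big)\,dt-\int_0^xq_{0j}(y)\,dy\Big\}dx .
\]
So $\CC$ is the vector $(\CC_1,\CC_2,\CC_3)$ of \cite{YY}, up to one apparent misprint. The viscous term $-\mu\int_0^\infty\p_t\log v_j\,dt=\mu\log(v_j(x,0)/\vb_j)$ has the opposite sign in the formulas for $\CC_2$ and $\lim\X_2$ in the arXiv version of \cite{YY}. We use only the defining properties \eqref{YY-ode} and \eqref{YY-mass}.
\end{Rem}

\section{Reformulation of the problem}\label{Sec-reform}

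Since $S_1,S_3$ solve \eqref{NS} and $\p_tD=a\p_x^2D$, the ansatz satisfies
\begin{equation}\label{G}
\p_t\Ut+\p_x\F[\Ut]=\p_xG,\qquad G:=\F[\Ut]-\F[S_1]-\F[S_3]+f(\Ub_m)+a\p_xD+\p_tP .
\end{equation}
Set
\[
\rho:=\e+\delta^{1/2},\qquad b(x,t):=-\p_xS^{(2)}>0,\qquad \beta(t):=(1+t)^{-5/4}+\delta e^{-c_0\delta t}.
\]
Everything we need about $\Ut$ in the energy estimates is in the next lemma, proved in Section \ref{Sec-lemmas}.

\begin{Lem}\label{Lem-G}
There is a constant $c_0>0$ such that, if $\rho$ is small,
\begin{gather}
\abs{\Ut-\Ub_m}_2\le C\rho,\qquad \norm{G}_{\YY^1}\le C\rho\beta,\label{G1}\\
\abs{\p_x\tilde u+b}+\rho^{-1}\abs{\p_x\Ut}^2+\abs{\p_t\Ut+\p_xf(\Ut)}\le C\rho(b+\beta).\label{G2}
\end{gather}
\end{Lem}

Note that $\beta\le2$ and $\int_0^\infty\beta\,dt\le C$, uniformly in $\delta$.

Let $A=f'$. The values of $A$ and $B$ at $\Ub_m$ are
\[
A_m=\begin{pmatrix}0&-1&0\\ -\pb_m/\vb_m&0&(\gamma-1)/\vb_m\\ 0&\pb_m&0\end{pmatrix},\qquad
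B_m=\frac1{\vb_m}\operatorname{diag}\Big(0,\mu,\frac{\kappa(\gamma-1)}R\Big).
\]
With
\[
\LL:=\p_t+A_m\p_x-B_m\p_x^2,\qquad \N[U]:=A_mU-B_m\p_xU-\F[U],
\]
the system \eqref{NS} reads $\LL U=\p_x\N[U]$. Observe that $\N^{(1)}=0$, and that the first row and first column of $B(U)$ vanish. The perturbation $w=U-\Ut$ must solve
\begin{equation}\label{eq-w}
\LL w=\p_xg,\qquad g:=\N[V+w]-\N[V]-G,
\end{equation}
with $V=\Ut$. In the next two lemmas $V$ and $G$ are arbitrary, $n\in\{1,3\}$, and $x$ ranges over $\R$ or $\T_j$. We write $\mathcal S^n_T:=C([0,T];H^n)\cap L^2(0,T;\XX^n)$.

\begin{Lem}\label{Lem-linear}
If $Z\in\mathcal S^1_T$ and $\LL Z\in L^2(0,T;L^2)$, then
\begin{equation}\label{cross}
-\frac d{dt}\langle Z^{(2)},\p_xZ^{(1)}\rangle+c\norm{\p_xZ^{(1)}}^2\le C\norm{\p_xZ^\flat}_1^2+C\norm{\LL Z}^2 .
\end{equation}
For any $w(0)\in H^n$ and $g\in L^2(0,T;\YY^n)$, the equation $\LL w=\p_xg$ has a unique solution in $\mathcal S^n_T$, and
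\begin{equation}\label{linear}
\frac d{dt}\EE_n(w)+c\norm{\p_xw}_{\XX^{n-1}}^2\le C\norm{g}_{\YY^n}^2,
\end{equation}
where $\EE_n(w)$ is a quadratic form equivalent to $\norm{w}_n^2$.
\end{Lem}

\begin{proof}
The first term in \eqref{cross} equals $\langle\p_xZ^{(2)},\p_tZ^{(1)}\rangle-\langle\p_tZ^{(2)},\p_xZ^{(1)}\rangle$. Insert
\begin{align*}
\p_tZ^{(1)}&=\p_xZ^{(2)}+(\LL Z)^{(1)},\\
\p_tZ^{(2)}&=\vb_m^{-1}\big(\pb_m\p_xZ^{(1)}-(\gamma-1)\p_xZ^{(3)}+\mu\p_x^2Z^{(2)}\big)+(\LL Z)^{(2)}
\end{align*}
and use Young's inequality to get \eqref{cross}.

Let $M_m=\operatorname{diag}(1,\vb_m/\pb_m,(\gamma-1)/\pb_m^2)$, so that $M_mA_m$ is symmetric. Pair $\p_x^k\LL w=\p_x^{k+1}g$ with $2M_m\p_x^kw$ for $0\le k\le n$. On the right, move one derivative from $g$ to $w$, except in the first component when $k=n$. This gives
\[
\frac d{dt}\sum_{k\le n}\langle M_m\p_x^kw,\p_x^kw\rangle+c\norm{\p_xw^\flat}_n^2\le C\norm{g}_{\YY^n}\norm{\p_xw}_{\XX^{n-1}} .
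\]
Adding a small multiple of \eqref{cross} for $Z=\p_x^kw$, $0\le k<n$, yields \eqref{linear}. For data with bounded Fourier support the equation is a linear ODE in $L^2$ and these computations are legitimate. Fourier truncation and \eqref{linear} then give existence, uniqueness and the estimate in general.
\end{proof}

\begin{Lem}\label{Lem-local}
If $\rr:=\norm{V-\Ub_m}_{W^{n+1,\infty}}+\norm{w}_n+\norm{z}_n$ is small, then
\begin{equation}\label{product}
\norm{\N[V+w]-\N[V+z]}_{\YY^n}\le C\rr\norm{w-z}_{\XX^n}+C\norm{z}_{\XX^n}\norm{w-z}_n .
\end{equation}
If $\sup_t\norm{V-\Ub_m}_{W^{n+1,\infty}}$, $\norm{G}_{L^2(0,1;\YY^n)}$ and $\norm{w(0)}_n$ are small, then \eqref{eq-w} has a solution in $\mathcal S^n_1$. Any solution in some $\mathcal S^n_T$ with the same initial value agrees with it for a short time.
\end{Lem}

\begin{proof}
The difference in \eqref{product} has zero first component and equals
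\begin{multline*}
\int_0^1\big(A_m-A(V+z+\tau(w-z))\big)\,d\tau\,(w-z)+\big(B(V+w)-B_m\big)\p_x(w-z)\\
+\big(B(V+w)-B(V+z)\big)\p_x(V+z).
\end{multline*}
The first two matrices are $O(\rr)$ in $W^{n,\infty}+H^n$, which acts on $H^n$ by multiplication. The third is $O(\norm{w-z}_n)$ in $H^n$. Since the first column of $B$ vanishes, only the $\flat$-components are differentiated. This proves \eqref{product}.

For $T\le1$, map $z$ to the solution of $\LL w=\p_x(\N[V+z]-\N[V]-G)$ with the given initial value. By \eqref{linear} and \eqref{product}, this is a contraction of a ball in $\mathcal S^n_T$ whose radius is small and independent of $T$. Any solution with this initial value lies in the ball once $T$ is small enough.
\end{proof}

We return to $V=\Ut$ and $n=1$. Suppose that $W_0(x):=\int_{-\infty}^x(U_0-\Ut(\cdot,0))\,dy$ belongs to $H^2$. For a solution $w\in\mathcal S_T^1$ of \eqref{eq-w} with $w(0)=\p_xW_0$, define
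\[
W(t):=W_0+\int_0^t(g-A_mw+B_m\p_xw)\,d\tau .
\]
Then $W\in C([0,T];L^2)$ and $\p_xW=w$, so $W\in C([0,T];H^2)$. This anti-derivative satisfies $\LL W=g$, that is,
\begin{equation}\label{eq-W}
\p_tW+\F[\Ut+w]-\F[\Ut]=-G .
\end{equation}

\begin{Thm}\label{Thm-anti}
Let $1<\gamma<3$. If $\rho+\norm{W_0}_2$ is small, then \eqref{eq-w} has a unique global solution with $w(0)=\p_xW_0$ and $w\in\mathcal S^1_T$ for all $T$. It satisfies $W\in L^\infty(0,\infty;H^2)$ and $w\in L^2(0,\infty;\XX^1)$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{Thm}]
In case (a) we have $\norm{W_0}_2<\e_0$. In case (b), Lemma \ref{Lem-compare} gives $\norm{W_0}_2\le\e_0+C\delta_0^{1/2}$. So Theorem \ref{Thm-anti} applies in both cases. Using Lemma \ref{Lem-compare} again in case (b), we see that $z=U-U^*$ is bounded and continuous in $H^1$ and belongs to $L^2(0,\infty;\XX^1)$. Since $u^*$ is bounded in $W^{2,\infty}$, the identity
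\[
\theta-\theta^*=\frac{\gamma-1}R\Big(z^{(3)}-u^*z^{(2)}-\frac12(z^{(2)})^2\Big)
\]
gives \eqref{class}. Conversely, it shows that any solution in the class \eqref{class} has $w\in\mathcal S_T^1$ for all $T$. This gives uniqueness.

By \eqref{eq-w}, both $w$ and $\p_tw$ are in $L^2(0,\infty;L^2)$. Hence $\norm{w}\to0$, and $\norm{w}_{L^\infty}^2\le2\norm{w}\norm{\p_xw}\to0$. Also $\Ut-S=D+\p_xP\to0$ uniformly. Finally, the temperature of $S$ differs from $\theta(S_1)+\theta(S_3)-\bar\theta_m$ by a constant multiple of $S_1^{(2)}S_3^{(2)}$. This product tends to zero uniformly because $s_1<s_3$ and $\bar u_m=0$. Thus \eqref{asym} holds.
\end{proof}

\section{A priori estimates}\label{Sec-apriori}

Let $1<\gamma<3$, let $w\in\mathcal S_T^1$ and $W$ be as above, and put $\nu:=\sup_{[0,T]}\norm{W}_2$.

\begin{Prop}[A priori estimate]\label{Prop}
There is $\nu_0\in(0,1)$, independent of $T$, such that if $\rho,\nu\le\nu_0$, then
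\[
\sup_{[0,T]}\norm{W}_2^2+\int_0^T\norm{w}_{\XX^1}^2\,dt\le C\big(\norm{W_0}_2^2+\rho\big).
\]
\end{Prop}

Theorem \ref{Thm-anti} follows by continuation. Indeed, decrease $\nu_0$ so that Lemma \ref{Lem-local} applies from any time at which $\norm{W}_2\le\nu_0$, and take $\rho+\norm{W_0}_2$ so small that the right-hand side above is less than $\nu_0^2/4$. Then $\norm{W}_2$ never reaches $\nu_0$, and the solution extends uniquely to all times.

The proposition needs only one estimate with variable coefficients. In the rest of this section $v,u,E,p,A,B$ are evaluated at $\Ut$. Write
\[
\Phi=W^{(1)},\qquad \Psi=W^{(2)},\qquad \Xi=W^{(3)}-uW^{(2)},
\]
and define a symmetric positive definite matrix $M=M(\Ut)$ by
\begin{equation}\label{M}
W\cdot MW=\Phi^2+\frac vp\Psi^2+\frac{\gamma-1}{p^2}\Xi^2 .
\end{equation}
In the coordinates $(\Phi,\Psi,\Xi)$, the vector $AW$ is $\big(-\Psi,\ ((\gamma-1)\Xi-p\Phi)/v,\ p\Psi\big)$. Hence $MA$ is symmetric, and
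\begin{equation}\label{MA}
W\cdot MAW=2\Psi\Big(\frac{\gamma-1}p\Xi-\Phi\Big).
\end{equation}

\begin{Lem}\label{Lem-basic}
If $\rho$ and $\nu$ are small, then
\[
\frac d{dt}\langle MW,W\rangle+c\norm{w^\flat}^2\le C(\rho+\nu)\norm{w}_1^2+C\rho\beta .
\]
\end{Lem}

\begin{proof}
By Taylor's formula, \eqref{eq-W} takes the form
\[
\p_tW+A\p_xW-B\p_xw=J-G,\qquad J^{(1)}=0,\quad \abs{J}\le C\abs{w}\big(\abs{\p_x\Ut}+\abs{w}_1\big).
\]
Pairing with $2MW$ gives
\begin{equation}\label{identity}
\frac d{dt}\langle MW,W\rangle+2\langle MBw,w\rangle=\int_\R Q\,dx+2\langle MJ-\p_x(MB)w,W\rangle-2\langle MG,W\rangle,
\end{equation}
where $Q=W\cdot\big(\p_tM+\p_x(MA)\big)W$. The first row and column of $MB$ vanish, and its remaining block is within $C\rho$ of a fixed positive diagonal matrix. Thus $\langle MBw,w\rangle\ge c\norm{w^\flat}^2$.

To compute $Q$, differentiate \eqref{M} in $t$ and \eqref{MA} in $x$ with $W$ frozen, remembering that $\Xi$ contains $u$:
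\[
Q=\frac1p\Big(\p_tv-\frac vp\p_tp-2(\gamma-1)\p_xu\Big)\Psi^2-\frac{2(\gamma-1)}{p^2}(\p_tu+\p_xp)\Psi\Xi-\frac{2(\gamma-1)}{p^3}\p_tp\,\Xi^2 .
\]
By \eqref{G2}, the following relations hold up to errors $O(\rho(b+\beta))$:
\[
\p_tv=\p_xu=-b,\qquad \p_tu+\p_xp=0,\qquad v\p_tp=(\gamma-1)(\p_tE-u\p_tu)-p\p_tv=\gamma pb .
\]
Since $1<\gamma<3$, we obtain
\[
Q\le-b\Big(\frac{3-\gamma}p\Psi^2+\frac{2\gamma(\gamma-1)}{vp^2}\Xi^2\Big)+C\rho(b+\beta)\abs{W^\flat}^2\le\big(-cb+C\rho(b+\beta)\big)\abs{W^\flat}^2 .
\]
Next, $MJ-\p_x(MB)w$ has zero first component. By Young's inequality, \eqref{G2} and $\abs{W}\le C\nu$, its product with $W$ is at most
\[
C\abs{W^\flat}\abs{w}\big(\abs{\p_x\Ut}+\abs{w}_1\big)\le C\rho(b+\beta)\abs{W^\flat}^2+C(\rho+\nu)\abs{w}_1^2 .
\]
For small $\rho$, the terms containing $b$ have a nonpositive sum. The terms containing $\beta$ or $G$ contribute at most $C\rho\beta(\norm{W}^2+\norm{W})\le C\rho\beta$ to \eqref{identity}, by \eqref{G1}.
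\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
By \eqref{product} with $z=0$ and \eqref{G1},
\[
\norm{g}_{\YY^1}\le C(\rho+\nu)\norm{w}_{\XX^1}+C\rho\beta .
\]
For a small constant $c_1>0$, the functional
\[
\EE:=\langle MW,W\rangle+\EE_1(w)-c_1\langle\Psi,\p_x\Phi\rangle
\]
is equivalent to $\norm{W}_2^2$. Add Lemma \ref{Lem-basic}, \eqref{linear} with $n=1$, and $c_1$ times \eqref{cross} with $Z=W$. The result is
\[
\frac{d\EE}{dt}+c\big(\norm{w^\flat}^2+\norm{\p_xw}_{\XX^0}^2+c_1\norm{w^{(1)}}^2\big)\le Cc_1\norm{w^\flat}_1^2+C(\rho+\nu)\norm{w}_{\XX^1}^2+C\rho\beta .
\]
Fix $c_1$ small, and then take $\nu_0$ small. We get $\frac{d}{dt}\EE+c\norm{w}_{\XX^1}^2\le C\rho\beta$, and it remains to integrate in time.
\end{proof}

\section{Proof of Lemmas \ref{Lem-G} and \ref{Lem-compare}}\label{Sec-lemmas}

\begin{proof}[Proof of Lemma \ref{Lem-G}]
The first bound in \eqref{G1} follows at once from Lemma \ref{Lem-shock}, \eqref{pot} and \eqref{size}. For $j=l,m,r$, define the interaction of two small waves $Y,Z$ over the state $\Ub_j$ by
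\[
\Delta_j(Y,Z):=\F[\Ub_j+Y+Z]-\F[\Ub_j+Y]-\F[\Ub_j+Z]+f(\Ub_j).
\]
It is the integral of $\p_{\tau_1}\p_{\tau_2}\F[\Ub_j+\tau_1Y+\tau_2Z]$ over the unit square. Therefore
\[
\abs{\Delta_j(Y,Z)}_1\le C\abs{Y}_2\abs{Z}_2,\qquad \Delta_j^{(1)}=0 .
\]
By \eqref{G}, $G=G_1+G_2+G_3+G_4$ with
\begin{alignat*}{2}
G_1&=\Delta_m(S_1-\Ub_m,S_3-\Ub_m),&\qquad G_2&=\Delta_m(S-\Ub_m,D),\\
G_3&=\F[\Ub_m+D]-f(\Ub_m)+a\p_xD,&\qquad G_4&=\F[\Ut]-\F[S+D]+\p_tP .
\end{alignat*}

\emph{The interactions $G_1$ and $G_2$.} Let $y_+=\max\{y,0\}$. Since $\delta\abs{\xi_i}\le C$, Lemma \ref{Lem-shock} gives
\[
\abs{S_1-\Ub_m}_2\le C\delta e^{-c\delta(x-s_1t)_+},\qquad \abs{S_3-\Ub_m}_2\le C\delta e^{-c\delta(s_3t-x)_+}.
\]
Also $\abs{D}_2\le C\e(1+t)^{-1/2}e^{-cx^2/(1+t)}$. In the region $s_1t\le2x\le s_3t$ we have $\abs{S-\Ub_m}_2\le C\delta e^{-c\delta t}$, and outside it $x^2/(1+t)\ge ct-C$. Hence, with a smaller $c$,
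\[
\abs{G_1}_1\le C\delta^2e^{-c\delta(t+\abs{x})},\qquad \abs{G_2}_1\le C\e\delta e^{-c\delta t}(1+t)^{-1/2}e^{-cx^2/(1+t)} .
\]

\emph{The error $G_3$ of the diffusion wave.} For $(v,u,E)=\Ub_m+D$ we have $v=\vb_m+\Theta$, $u=a\p_x\Theta$ and $R\theta=\pb_mv-\frac{\gamma-1}2u^2$. The definition of $a$ then gives $G_3^{(1)}=0$ and
\begin{align*}
G_3^{(2)}&=\Big(a-\frac\mu v\Big)\p_xu-\frac{\gamma-1}{2v}u^2,\\
G_3^{(3)}&=\frac{\kappa\pb_m}{R\vb_mv}\Theta\p_x\Theta+\Big(\frac{\kappa(\gamma-1)}R-\mu\Big)\frac{u\p_xu}v-\frac{\gamma-1}{2v}u^3 .
\end{align*}
Thus $\abs{G_3}_1\le C\e(1+t)^{-3/2}e^{-cx^2/(1+t)}$.

\emph{The error $G_4$ of the oscillations.} By \eqref{pot}, $\abs{G_4}_1\le C\e e^{-\alpha t}$ everywhere. For $x\ge1$ we have $P=P_r$, so that
\[
G_4=\Delta_r(S+D-\Ub_r,\,q_r),\qquad \abs{G_4}_1\le C\e e^{-\alpha t}\big(\delta e^{-c\delta(x-s_3t)_+}+\abs{D}_2\big).
\]
The last bracket has norm at most $C(1+t)^{1/2}$ in $L^2(1,\infty)$. The region $x\le-1$ is symmetric. Moreover, $G^{(1)}=G_4^{(1)}=\chi_r'\,(P_l-P_r)^{(2)}$, whose $H^2$ norm is at most $C\e e^{-\alpha t}$.

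Collecting these pointwise bounds, we find for a suitable $c_0$ that
\[
\norm{G}_{\YY^1}+\norm{\p_xG}_{L^\infty}\le C(\delta^{3/2}+\e\delta)e^{-c\delta t}+C\e(1+t)^{-5/4}+C\e(1+t)^{1/2}e^{-\alpha t}\le C\rho\beta .
\]
This proves \eqref{G1}. Finally, Lemma \ref{Lem-shock} and \eqref{pot} give
\begin{gather*}
\abs{\p_xS}\le Cb\le C\delta^2,\qquad \abs{\p_x^2S}\le C\delta b,\\
\abs{\p_xD}\le C\e(1+t)^{-1},\qquad \abs{\p_xD^{(2)}}+\abs{\p_x^2D}+\abs{P}_3\le C\e(1+t)^{-3/2}.
\end{gather*}
So $\abs{\p_x\tilde u+b}$, $\rho^{-1}\abs{\p_x\Ut}^2$ and $\abs{\p_x^2\Ut}$ are all at most $C\rho(b+\beta)$. Since $\p_t\Ut+\p_xf(\Ut)=\p_x(B(\Ut)\p_x\Ut)+\p_xG$, the bound \eqref{G2} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-compare}]
Form $\Ut$ by \eqref{ansatz} with the parameters $(\xi_1,\xi_3,\eta)=(\xi,\xi+\sigma,\eta)$ of $\Uh$. Fix a component $k$, omit it from the notation, and put $h(t)=\X_k(t)-\xi$. Then $\Uh-\Ut=Y+\p_xZ$, where
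\[
Y=S(x-h,t)-S(x,t)-\sum_{j=l,r}P_j\p_x\omega_j,\qquad Z=\sum_{j=l,r}(\omega_j-\chi_j)P_j .
\]
By \eqref{jumps}, the denominators in $\omega_j$ are comparable to $\delta$. Hence $\abs{\p_x\omega_j}_1\le C\delta e^{-c\delta\abs{y}}$, where $y$ is the argument of the profile in $\omega_j$. In particular $\norm{\p_x\omega_j}_{L^1}\le C$. Consider
\begin{equation}\label{I}
I(t):=-\int_\R Y\,dx=(\Ub_r-\Ub_l)h+\sum_{j=l,r}\int_\R P_j\p_x\omega_j\,dx .
\end{equation}
By \eqref{pot} and $\p_t\omega_j=-(s_j+h')\p_x\omega_j$,
\[
I'=(\Ub_r-\Ub_l)h'+\sum_{j=l,r}\int_\R\big[(s_j+h')q_j+f(\Ub_j)-\F[U_j]\big]\p_x\omega_j\,dx .
\]
In view of \eqref{RH} and $\int\p_x\omega_r\,dx=-\int\p_x\omega_l\,dx=1$, this is the left-hand side of \eqref{YY-ode}. So $I$ is constant. As $h$ and $P_j$ tend to zero, $I\equiv0$.

It follows that $\int_\R(\Uh-\Ut)(x,0)\,dx=0$. By \eqref{YY-mass}, the parameters therefore solve \eqref{mass} and obey \eqref{size}. It also follows from \eqref{I} and \eqref{small} that
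\[
\abs{h(t)}\le \frac{C\e_pe^{-\alpha t}}{\abs{(\Ub_r-\Ub_l)^{(k)}}}\le Ce^{-\alpha t}.
\]
At $t=0$ all the profiles are thus centered within $C/\delta$ of the origin. Since \eqref{small} implies $\e_p\le C\delta$, we get
\[
\abs{Y(x,0)}_1\le C\delta^2e^{-c\delta\abs{x}},\qquad \abs{Z(x,0)}_2\le C\delta e^{-c\delta\abs{x}} .
\]
As $Y$ has integral zero, $\abs{\int_{-\infty}^xY(y,0)\,dy}\le C\delta e^{-c\delta\abs{x}}$. These three bounds give the estimate $C\delta^{1/2}$ in the lemma.

For the decay, note that each profile solves a smooth autonomous first-order system, so $\abs{(U_i^S)'''}\le C\abs{(U_i^S)'}$. With a constant $C_\delta$ depending on $\delta$, we then have $\norm{\p_xS}_2+\norm{\p_x\omega_j}_2\le C_\delta$ and $\norm{\omega_j-\chi_j}_3\le C_\delta(1+t)^{1/2}$. By \eqref{pot} and the bound for $h$,
\[
\norm{Y}_2+\norm{Z}_3\le C_\delta(1+t)^{1/2}e^{-\alpha t}.
\]
Continuity in time follows from that of $h$, and of $P_j$ in $W^{3,\infty}$.
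\end{proof}

\begin{Rem}
The same computation constructs the curves of \cite{YY}. Take $\xi,\sigma,\eta$ from \eqref{mass}. The $h$-derivative of the right-hand side of \eqref{I} is the coefficient of $\X_k'$ in \eqref{YY-ode}. When this coefficient does not vanish, as is needed to pose the ODE, the equation $I=0$ has a unique root $h(t)$. This root is $C^1$, and $\X_k=\xi+h$ satisfies \eqref{YY-ode} and \eqref{YY-mass}.
\end{Rem}

\appendix

\section{Proof of Lemma \ref{Lem-per}}

We use only Lemmas \ref{Lem-linear} and \ref{Lem-local}, which do not depend on the ansatz. The function $q=q_j$ must solve \eqref{eq-w} on $\T_j$ with $V=\Ub_j$ and $G=0$. It exists locally by Lemma \ref{Lem-local} with $n=3$. Its average stays zero, so $\norm{q}_{\XX^3}\le C\norm{\p_xq}_{\XX^2}$ by the Poincar\'e inequality. Then \eqref{linear} and \eqref{product} give
\[
\frac d{dt}\EE_3(q)+c\norm{q}_{\XX^3}^2\le C(\delta+\norm{q}_3)^2\norm{q}_{\XX^3}^2 .
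\]
As long as $\delta+\norm{q}_3$ is small, the right-hand side is absorbed, and
\[
\frac d{dt}\EE_3(q)+2\alpha\EE_3(q)+c\norm{q}_{\XX^3}^2\le0
\]
for some $\alpha>0$. Hence $\norm{q(t)}_3\le C\e_pe^{-\alpha t}$. For small $\e_p$ the smallness persists, and Lemma \ref{Lem-local} continues the solution uniquely to all times. Integrating the last inequality gives $q\in L^2(0,\infty;\XX^3)$. \qed

\end{document}
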